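\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,enumitem,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{const}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\set}{\mathcal S\!\mathit{et}}
\newcommand{\sset}{\mathit{s}\set}
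\newcommand{\cat}{\mathcal C\!\mathit{at}}
\newcommand{\twocat}{2\cat}
\newcommand{\dblcat}{\mathcal D\!\mathit{bl}\cat}
\newcommand{\gaunt}{\mathcal G\!\mathit{aunt}}
\newcommand{\psh}[1]{\set^{#1^{\op}}}
\newcommand{\spsh}[1]{\sset^{#1^{\op}}}
\newcommand{\Cat}{\mathscr Cat}
\newcommand{\N}{\mathbf N}
\newcommand{\NT}{\mathbf N^{\Theta_2}}
\newcommand{\NB}{\mathbf N^{\Delta\times\Delta}}
\newcommand{\NS}{\mathbf N^{sc}}
\newcommand{\NP}{\mathbf N^{t\Delta}}
\newcommand{\Osim}[1]{\mathcal O_2^{\sim}[#1]}
\newcommand{\Otil}[1]{\widetilde{\mathcal O_2[#1]}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Refl}{Refl}

\title[Comparing nerves on gaunt $2$-categories]{Comparing $(\infty,2)$-categorical nerves on gaunt $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
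Moser, Ozornova and Rovelli showed that the nerves embedding $2$-categories into five models of $(\infty,2)$-categories agree up to the standard changes of model, and that their common image is a localization described by Gepner and Haugseng. We give short proofs of both theorems. The Yoneda lemma reduces the comparison to gaunt $2$-categories, whose nerves carry no coherence data and match up to isomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The theory of $(\infty,2)$-categories can be built on globular, bisimplicial, enriched or simplicial foundations. The resulting model categories are linked by Quillen equivalences \cite{Ara,BR1,BR2,GHL,LurieG}. To move a statement along these equivalences, one also has to know what they do to the examples that it mentions, and the most basic examples are strict $2$-categories.

A $2$-category becomes an $(\infty,2)$-category through a nerve. For categories enriched over quasi-categories, one takes the ordinary nerve of each hom-category. Nerves with good homotopical properties were obtained by Leinster and Campbell for $2$-quasi-categories \cite{Leinster,Campbell}, by Moser for $2$-fold complete Segal spaces \cite{Moser}, by Gagna--Harpaz--Lanari for scaled simplicial sets \cite{GHL}, and by Ozornova--Rovelli for $2$-precomplicial sets \cite{OR2}. Moser--Ozornova--Rovelli \cite{MOR} proved two theorems about these five functors, which we reprove as Theorems~\ref{main} and~\ref{main2}.

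\begin{thmalph}
The five nerves induce equivalent functors of $\infty$-categories, once their targets are identified along the standard Quillen equivalences.
\end{thmalph}

\begin{thmalph}
Each nerve identifies the $\infty$-category of $2$-categories with the localization of the $\infty$-category of $(\infty,2)$-categories at the double suspensions of the maps $*\to S^k$ for $k>0$.
\end{thmalph}

The proof of Theorem A in \cite{MOR} compares the nerves of an arbitrary $2$-category at the point-set level. Each nerve records equivalences and invertible $2$-cells in its own way, and translating between these records is laborious. It involves an icon tensor product, a series of pushout computations for $2$-categories, and an identification of maps between bisimplicial nerves with normal pseudofunctors \cite[\S3, \S4.3, App.~C]{MOR}.

We avoid this translation. If $F$ is a fully faithful functor from the $\infty$-category of $2$-categories to that of $\Theta_2$-spaces, and $F$ restricts to the Yoneda embedding on $\Theta_2$, then
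\[(F\cD)(\theta)\simeq\Map(F\theta,F\cD)\simeq\Map(\theta,\cD),\]
and the right-hand side does not mention $F$. So nerves only need to be compared on objects of $\Theta_2$. These have no invertible cells other than identities, and there is nothing to translate. Full faithfulness of the individual nerves was known before \cite{MOR}. In Appendix~\ref{app} we also check directly the small part of it that we use. For Theorem B, we describe the local objects through the universal property of suspension, so that no suspension functors have to be compared and no localized model structures are needed. The point-set statements obtained along the way in \cite{MOR} are not part of Theorems A and B, and we do not recover them.

The idea of recognizing a functor between theories of higher categories from its values on gaunt objects is due to Barwick--Schommer-Pries \cite{BSP}, after To\"en \cite{Toen} in dimension one. Bergner--Ozornova--Rovelli \cite{BOR} used it to compare two models of $(\infty,2)$-categories. A version of Theorem B for $2$-quasi-categories was first proved by Campbell \cite[Thm~8.7]{Campbell}.

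\section{Organization of the paper}

\subsection{Model categorical conventions}

We write $[\cM]_\infty$ for the $\infty$-category obtained from a model category $\cM$ by inverting its weak equivalences, and we leave the functor $\cM\to[\cM]_\infty$ implicit. A Quillen pair induces an adjunction of $\infty$-categories, and a Quillen equivalence induces a pair of inverse equivalences \cite{MG}. If $F$ is right (resp.~left) Quillen, the induced functor $[F]_\infty$ agrees with $F$ on the full subcategory of fibrant (resp.~cofibrant) objects. A right Quillen functor $F$ is a \emph{right Quillen embedding} if its derived counit is a weak equivalence, that is, if $[F]_\infty$ is fully faithful. The symbol $\Map$ denotes mapping spaces of $\infty$-categories, and $\mathscr S$ is the $\infty$-category of spaces.

The category $\twocat$ carries Lack's model structure \cite{Lack1,Lack2}. Its weak equivalences are the biequivalences, and all its objects are fibrant. A $2$-category is \emph{gaunt} if all its invertible $1$-cells and $2$-cells are identities. Every adjoint equivalence in it then consists of identities. There are full subcategories
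\[\Theta_2\subset\gaunt\subset\twocat.\]
The object $[i|j_1,\dots,j_i]$ of $\Theta_2$ is freely generated by objects $0,\dots,i$ and, for each $1\le s\le i$, a chain of $j_s$ vertically composable $2$-cells between $1$-cells from $s-1$ to $s$.

\subsection{Models and nerves}

The diagram under study is the following.
\begin{equation}\label{diagram}
\begin{tikzcd}[column sep=3.2em,row sep=2.2em]
\psh{\Theta_2} & & & \psh{t\Delta}\ar[d,"\Refl"]\\
\spsh{\Theta_2}\ar[u,"{(-)_{\bullet,0}}"] & &
\twocat\ar[ull,"\NT"']\ar[dll,"\NB"']\ar[dd,"\N_*"']\ar[dr,"\NS"']\ar[ur,"\NP"]
& m\sset\ar[d,"U"]\\
\spsh{(\Delta\times\Delta)}\ar[u,"d_*"]\ar[d,"R"'] & & & \sset^{sc}\\
P\cat(\spsh{\Delta}) &
\cat_{\spsh{\Delta}}\ar[l,"\mathfrak R"]\ar[r,"{((-)_{\bullet,0})_*}"'] &
\cat_{\sset} &
\cat_{\sset^+}\ar[l,"U_*"]\ar[u,"\mathfrak N^{sc}"']
\end{tikzcd}
\end{equation}
We call the zigzag surrounding $\twocat$ the \emph{rim}. Its ten vertices carry their model structures for $(\infty,2)$-categories:
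\begin{itemize}[leftmargin=*]
\item on the left, from the top, those for $2$-quasi-categories \cite{Ara}, complete Segal $\Theta_2$-spaces \cite{RezkT} and $2$-fold complete Segal spaces \cite{Barwick}, and the projective-like one on precategories \cite{BR1};
\item along the bottom, those for categories enriched over complete Segal spaces, quasi-categories and marked simplicial sets \cite[\S A.3.2]{HTT};
\item on the right, from the top, those for $2$-precomplicial sets and saturated $2$-complicial sets \cite{OR1}, and for $\infty$-bicategories \cite{LurieG}.
\end{itemize}
The functor $\Refl$ is a left Quillen equivalence \cite{OR1}. The other eight arrows of the rim are right Quillen equivalences \cite{Ara,BR1,BR2,GHL,JT,HTT,LurieG}. Each functor is recalled where it is used. We need four standard facts about the models.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{cof} Every object is cofibrant in the six models of the rim that are not in the bottom row.
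\item\label{locfib} An enriched category with fibrant hom-objects is fibrant \cite[Thm~A.3.2.24]{HTT}.
\item\label{markfib} An object of the full subcategory $m\sset\subset\psh{t\Delta}$ is fibrant in $m\sset$ if it is fibrant in $\psh{t\Delta}$. Indeed, both notions of fibrancy are given by lifting against the same maps \cite[Thms~1.25, 1.28]{OR1}.
\item\label{dense} Let $\Theta_2[-]\colon\Theta_2\to\spsh{\Theta_2}$ be the Yoneda embedding. The functor
\[\iota\colon[\spsh{\Theta_2}]_\infty\to\Fun(\Theta_2^{\op},\mathscr S),\qquad X\mapsto\Map(\Theta_2[-],X),\]
is fully faithful. Indeed, Rezk's model structure is a left Bousfield localization of the injective one, and $\iota$ is the inclusion of the local presheaves \cite[Prop.~4.2.4.4, \S A.3.7]{HTT}.
\end{enumerate}

The five nerves are right Quillen embeddings. This is \cite[Thm~5.10, Rmk~5.16]{Campbell} for $\NT$, \cite[Thms~6.1.1, 6.1.3]{Moser} for $\NB$, \cite[Prop.~8.2, 8.3]{GHL} for $\NS$, and \cite[Thms~4.10, 4.12]{OR2} for $\NP$. For $\N_*$ it is Lemma~\ref{enriched} below.

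\subsection{Compatibility of the nerves}

\begin{thm}[{\cite[\S1.3]{MOR}}]\label{main}
The diagram of $\infty$-categories induced by \eqref{diagram} commutes up to equivalence. That is, any two of the five nerves become equivalent functors when their targets are identified along the rim.
\end{thm}

The only computation needed is the gaunt case.

\begin{prop}\label{gauntcase}
There are functors $S_\cM\colon\gaunt\to\cM$, one for each vertex $\cM$ of the rim, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\cM$ is the target of a nerve, then $S_\cM$ is the restriction of that nerve.
\item For $\cM=\spsh{\Theta_2}$, the restriction of $S_\cM$ to $\Theta_2$ is $\Theta_2[-]$.
\item For each arrow $E\colon\cM\to\cM'$ of the rim, there is an equivalence $[E]_\infty\circ S_\cM\simeq S_{\cM'}$ of functors $\gaunt\to[\cM']_\infty$.
\end{enumerate}
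\end{prop}

Five of these functors are prescribed by (i), and the others are defined in Sections~\ref{comp1} and~\ref{comp2}. Property (ii) and three cases of (iii) are Corollary~\ref{left}. The other six cases are Proposition~\ref{right}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F\colon[\twocat]_\infty\to[\spsh{\Theta_2}]_\infty$ be induced by any one of the nerves, followed by the equivalences of the rim or their inverses. Then $F$ is fully faithful, and $F|_{\Theta_2}\simeq\Theta_2[-]$ by Proposition~\ref{gauntcase}. This gives equivalences
\begin{equation}\label{yoneda}
\Map_{[\twocat]_\infty}(\theta,\cD)\xrightarrow{\ \simeq\ }\Map(F\theta,F\cD)\simeq\Map(\Theta_2[\theta],F\cD)=(\iota F\cD)(\theta)
\end{equation}
of functors of $(\theta,\cD)\in\Theta_2^{\op}\times[\twocat]_\infty$. The left-hand side does not depend on the nerve. Hence $\iota F\simeq\iota F'$ for the functor $F'$ obtained from any other nerve, and $F\simeq F'$ by \ref{dense}.
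\end{proof}

\subsection{The universal property}\label{univ}

Following Gepner--Haugseng \cite{GH}, let $\Cat_{(\infty,2)}$ be the $\infty$-category of $\infty$-categories enriched over $\Cat_{(\infty,1)}$, and let $\Cat_2$ consist of those enriched over ordinary categories. The suspension $\Sigma V$ of an object $V$ is the free enriched $\infty$-category on two objects $0,1$ with $V$ as hom-object from $0$ to $1$ \cite[Def.~4.3.21]{GH}. Suspending twice gives a functor $\Sigma^2\colon\mathscr S\to\Cat_{(\infty,1)}\to\Cat_{(\infty,2)}$. Put $\Lambda=\{*\to S^k\mid k>0\}$. Localization at $\Sigma^2\Lambda$ gives an adjunction \cite[Prop.~6.1.7]{GH}
\begin{equation}\label{GHadj}
\Cat_{(\infty,2)}\rightleftarrows\mathscr L_{\Sigma^2\Lambda}\Cat_{(\infty,2)}\simeq\Cat_2.
\end{equation}

Haugseng's rectification theorem \cite[Thm~1.1, \S5]{Haugseng}, applied to the Joyal model structure, provides an equivalence
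\[\eta\colon[\cat_{\sset}]_\infty\xrightarrow{\ \simeq\ }\Cat_{(\infty,2)}.\]
It regards a strictly enriched category $\cQ$ as a weakly enriched one and completes it. Completion is fully faithful and essentially surjective, so the hom-$\infty$-categories of $\eta\cQ$ are those of $\cQ$, up to equivalence. Let $c_*$ denote the left adjoint of $\N_*$.

\begin{thm}[{\cite[\S1.4]{MOR}}]\label{main2}
The functor $\eta\circ[\N_*]_\infty$ is an equivalence from $[\twocat]_\infty$ onto $\mathscr L_{\Sigma^2\Lambda}\Cat_{(\infty,2)}$. Together with $\eta$, it identifies the adjunction $[c_*]_\infty\dashv[\N_*]_\infty$ with \eqref{GHadj}.
\end{thm}

This is proved in Section~\ref{local}. By Theorem~\ref{main}, the same statement follows for the other four nerves.

\section{Gaunt nerves in globular and bisimplicial models}

In this section and the next, $\cG$ is a gaunt $2$-category, and all isomorphisms are natural in $\cG$.

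\subsection{The nerves}

\begin{const}[\cite{Leinster,Campbell}]
The value of $\NT\cD$ at $\theta\in\Theta_2$ is the set of normal pseudofunctors $\theta\to\cD$. These preserve identities strictly and composition up to coherent invertible $2$-cells.
\end{const}

The bisimplicial nerve is defined through double categories; see \cite[\S2]{Moser} for the notions that follow. A double category $\bA$ has a horizontal $2$-category $\mathbf H\bA$, whose $2$-cells are the squares with identity vertical sides. Likewise it has a vertical $2$-category $\mathbf V\bA$. The functors $\mathbf H$ and $\mathbf V$ are right adjoint to the embeddings $\bH,\bV\colon\twocat\to\dblcat$. Allowing all adjoint equivalences of $\cD$ as vertical morphisms, in place of identities only, enlarges $\bH\cD$ to a double category $\bH^\simeq\cD$. Its squares are the $2$-cells of $\cD$ filling the given boundary.

The cartesian internal hom $\bA^\bB$ consists of double functors, strict horizontal and vertical transformations, and modifications. B\"ohm's Gray tensor product $\otimes$ \cite{Bohm} has a larger internal hom $\llbracket\bB,\bA\rrbracket$. There, horizontal transformations need only be natural up to invertible $2$-cells of $\mathbf H\bA$, and vertical ones up to invertible $2$-cells of $\mathbf V\bA$.

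Let $\mathcal O_2[n]$ be the $2$-truncated oriental, with objects $0,\dots,n$. Inverting its $2$-cells gives $\Osim n$, in which the hom-category from $a$ to $b$ is a contractible groupoid for $a\le b$ and is empty otherwise. Making the generating $1$-cells of $\Osim n$ into adjoint equivalences gives $\Otil n$.

\begin{const}[{\cite[\S5.1, \S6.1]{Moser}}]
The bisimplicial space $\NB\cD$ is given by
\[(\NB\cD)_{i,j,k}=\dblcat\big(\bV\Osim j\otimes\bH\Osim i\otimes\bH\Otil k,\ \bH^\simeq\cD\big),\]
where $k$ is the space direction.
\end{const}

\subsection{Nerve comparison}\label{comp1}

We write $\disc$ for the functor that regards a presheaf of sets as a presheaf of discrete spaces. The arrows $(-)_{\bullet,0}$, $d_*$ and $R$ of the rim are right adjoint, respectively, to
\begin{itemize}[leftmargin=*]
\item the functor $\disc\colon\psh{\Theta_2}\to\spsh{\Theta_2}$;
\item the restriction $d^*$ along $d\colon\Delta\times\Delta\to\Theta_2$, $([i],[j])\mapsto[i|j,\dots,j]$;
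\item the full inclusion of precategories, which are the bisimplicial spaces $X$ such that $X_{0,\bullet,\bullet}$ is constant.
\end{itemize}

Normal pseudofunctors into $\cG$ are strict, so $\NT\cG=\twocat(-,\cG)$. Set $B\cG=d^*\disc\NT\cG$. With $\N$ the ordinary nerve of categories, we have
\begin{equation}\label{B}
(B\cG)_{i,j,k}=\twocat([i|j,\dots,j],\cG)\cong\coprod_{x_0,\dots,x_i}\ \prod_{s=1}^{i}\N\big(\cG(x_{s-1},x_s)\big)_j .
\end{equation}
In particular $B\cG$ is a precategory. We define
\[S_{\spsh{\Theta_2}}\cG=\disc\NT\cG\qquad\text{and}\qquad S_{P\cat(\spsh\Delta)}\cG=B\cG.\]

\begin{prop}\label{bisimplicial}
There is an isomorphism of bisimplicial spaces $\NB\cG\cong B\cG$.
\end{prop}

For objects of $\Theta_2$, this identification appears in \cite[\S3.3]{MOR}, where it is derived using the icon tensor product. We argue from the definition. Call a double category $\bA$ \emph{gaunt} if $\mathbf H\bA$ and $\mathbf V\bA$ are gaunt.

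\begin{lem}\label{exponential}
If $\bA$ is gaunt and $\bB$ is any double category, then $\llbracket\bB,\bA\rrbracket=\bA^\bB$, and this double category is gaunt.
\end{lem}

\begin{proof}
Naturality constraints are invertible $2$-cells of $\mathbf H\bA$ or $\mathbf V\bA$. They are therefore identities, which gives the equality.

By symmetry, it remains to treat $\mathbf H(\bA^\bB)$. An invertible $2$-cell has invertible $2$-cells of $\mathbf H\bA$ as components, so it is an identity. An invertible $1$-cell is a horizontal transformation whose components at objects are invertible $1$-cells of $\mathbf H\bA$, hence identities. Its components at vertical morphisms are then invertible $2$-cells of $\mathbf V\bA$, hence identities too. So the transformation is an identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bisimplicial}]
Adjoint equivalences in $\cG$ are identities, so $\bH^\simeq\cG=\bH\cG$. Call this double category $\bA$. It is gaunt. Indeed, $\mathbf H\bA=\cG$, while $\mathbf V\bA$ consists of identity $1$-cells and their endomorphisms in $\cG$, on which the two compositions agree by the Eckmann--Hilton argument. Two applications of Lemma~\ref{exponential} give, naturally in double categories $\bB_1,\bB_2,\bB_3$,
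\[\dblcat(\bB_1\otimes\bB_2\otimes\bB_3,\bA)\cong\dblcat\big(\bB_1,\llbracket\bB_2,\llbracket\bB_3,\bA\rrbracket\rrbracket\big)\cong\dblcat(\bB_1\times\bB_2\times\bB_3,\bA).\]

A $2$-functor into a gaunt $2$-category sends invertible $2$-cells and adjoint equivalences to identities. Hence the cosimplicial maps $\Osim n\to[n]$ and $\Otil n\to[0]$ induce bijections on $2$-functors into any gaunt $2$-category. By the lemma, this applies to the targets in
\[\dblcat(\bH\cC\times\bB,\bA)\cong\twocat(\cC,\mathbf H(\bA^\bB)),\qquad
\dblcat(\bV\cC\times\bB,\bA)\cong\twocat(\cC,\mathbf V(\bA^\bB)).\]
Replacing one factor at a time, we obtain bijections natural in $i,j,k$
\[(\NB\cG)_{i,j,k}\cong\dblcat\big(\bV\Osim j\times\bH\Osim i\times\bH\Otil k,\bA\big)\cong\dblcat(\bV[j]\times\bH[i],\bH\cG).\]
An element of the last set is a grid of squares of $\bH\cG$ with $i$ columns and $j$ rows. It consists of objects $x_0,\dots,x_i$ and a chain of $j$ morphisms in each $\cG(x_{s-1},x_s)$. Simplicial operators act by deleting and composing cells and by inserting identities. This is \eqref{B}.
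\end{proof}

\begin{cor}\label{left}
Proposition~\textup{\ref{gauntcase}(ii)} holds, and \textup{(iii)} holds for $(-)_{\bullet,0}$, $d_*$ and $R$.
\end{cor}

\begin{proof}
Part (ii) follows from $\NT\cG=\twocat(-,\cG)$, since $\Theta_2$ is full in $\twocat$.

The equivalences $[(-)_{\bullet,0}]_\infty$ and $[d_*]_\infty$ have inverses $[\disc]_\infty$ and $[d^*]_\infty$, which are computed by $\disc$ and $d^*$ on all objects by \ref{cof}. The first sends $\NT\cG$ to $\disc\NT\cG$, and the second sends this to $B\cG\cong\NB\cG$.

Finally, $\NB\cG$ is fibrant because $\NB$ is right Quillen, so $[R]_\infty$ sends it to $R\NB\cG\cong RB\cG$. This is $B\cG$, since $B\cG$ is already a precategory.
\end{proof}

\section{Gaunt nerves in enriched and simplicial models}

\subsection{The nerves}

A product-preserving functor $F$ induces a functor $F_*$ on enriched categories, which applies $F$ to each hom-object. This defines the arrows $\N_*$, $((-)_{\bullet,0})_*$ and $U_*$ of \eqref{diagram}, where in the last case $U\colon\sset^+\to\sset$ forgets the marking. The left adjoint $c$ of $\N$ preserves finite products, so there is an adjunction $c_*\dashv\N_*$. Its counit is invertible. The next lemma is well known; compare \cite[\S1.1]{GHL} and \cite[\S6.3]{MOR}.

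\begin{lem}\label{enriched}
The functor $\N_*$ is a right Quillen embedding.
\end{lem}

\begin{proof}
In both model categories, the trivial fibrations are the local trivial fibrations that are surjective on objects. So $\N_*$ preserves them, and $c_*$ preserves cofibrations.

In both, the weak equivalences are the local weak equivalences that are essentially surjective on homotopy categories. The functor $c$ sends Joyal equivalences to equivalences of categories. Moreover, $\cQ$ and $c_*\cQ$ have the same homotopy category, whose morphisms $x\to y$ are the isomorphism classes of objects of $c(\cQ(x,y))$. So $c_*$ preserves all weak equivalences. It is therefore left Quillen, and the derived counit $c_*((\N_*\cD)^{\mathrm{cof}})\to c_*\N_*\cD\cong\cD$ is a weak equivalence.
\end{proof}

A scaled simplicial set is a simplicial set with a set of \emph{thin} triangles containing the degenerate ones. A $t\Delta$-set is a simplicial set in which each simplex of positive dimension carries a set of markings, with a distinguished marking on each degenerate simplex. The subcategory $m\sset$ consists of those in which each simplex is marked at most once, and $\Refl$ is the reflector. The functor $U\colon m\sset\to\sset^{sc}$ remembers only the markings of triangles.

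\begin{const}[{\cite[Def.~8.1]{GHL}, \cite[Const.~4.8]{OR2}}]
Both $\NS\cD$ and $\NP\cD$ have as underlying simplicial set the Duskin nerve $[n]\mapsto\twocat(\mathcal O_2[n],\cD)$. A triangle is thin in $\NS\cD$ when its $2$-cell is invertible. In $\NP\cD$ these triangles are marked once, the other triangles are unmarked, and all higher simplices are marked once. An edge has one marking for each adjoint equivalence extending it.
\end{const}

\subsection{Nerve comparison}\label{comp2}

Let $(-)^\flat\colon\sset\to\sset^+$ mark only the degenerate edges. We define the last three functors by
\[S_{\cat_{\spsh\Delta}}\cG=\disc_*\N_*\cG,\qquad S_{\cat_{\sset^+}}\cG=(\N_*\cG)^\flat,\qquad S_{m\sset}\cG=\Refl\NP\cG,\]
where $(-)^\flat$ is applied to each hom-object.

\begin{prop}\label{right}
Proposition~\textup{\ref{gauntcase}(iii)} holds for $\Refl$, $((-)_{\bullet,0})_*$, $U_*$, $U$, $\mathfrak R$ and $\mathfrak N^{sc}$.
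\end{prop}

\begin{proof}
For $\Refl$ it holds by definition and \ref{cof}. The other five functors are right Quillen, so we first check that the three objects just defined are fibrant.

A hom-category $C$ of $\cG$ has no isomorphisms other than identities. So the equivalences of $\N C$ are its degenerate edges, and $(\N C)^\flat$ is fibrant. For the same reason $\disc\N C$ is the classifying diagram of $C$, which is a complete Segal space \cite[Prop.~6.1]{RezkS}. The first two objects are thus fibrant by \ref{locfib}. Since all adjoint equivalences of $\cG$ are identities, no simplex of $\NP\cG$ is marked twice. So $\Refl\NP\cG\cong\NP\cG$, which is fibrant by \ref{markfib} because $\NP$ is right Quillen.

We may now evaluate the five functors at the point-set level.
\begin{itemize}[leftmargin=*]
\item The functors $((-)_{\bullet,0})_*$ and $U_*$ send $\disc_*\N_*\cG$ and $(\N_*\cG)^\flat$, respectively, to $\N_*\cG$.
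\item The functor $U$ sends $\NP\cG$ to $\NS\cG$.
\item By definition \cite[Def.~7.3]{BR1}, we have $(\mathfrak R\cQ)_i=\coprod_{x_0,\dots,x_i}\prod_s\cQ(x_{s-1},x_s)$. So $\mathfrak R\disc_*\N_*\cG\cong B\cG$ by \eqref{B}.
\item By definition \cite[Def.~3.1.10]{LurieG}, the $n$-simplices of $\mathfrak N^{sc}\cQ$ are the simplicial functors from $\mathfrak C\Delta[n]\cong\N_*\mathcal O_2[n]$ to $U_*\cQ$. A triangle is thin when the edge that it determines in $\cQ(x_0,x_2)$ is marked. As $\N_*$ is fully faithful, $\mathfrak N^{sc}(\N_*\cG)^\flat$ is the Duskin nerve of $\cG$, in which a triangle is thin when its $2$-cell is an identity. This is $\NS\cG$.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Proposition~\ref{gauntcase}, and with it that of Theorem~\ref{main}.

\begin{rmk}
Two auxiliary nerves occur in \cite{MOR}, obtained by applying the classifying diagram or the naturally marked nerve to each hom-category. They take fibrant values, and the right Quillen equivalences $((-)_{\bullet,0})_*$ and $U_*$ send them to $\N_*$ by definition. So they are homotopical and may be added to the diagram of Theorem~\ref{main}.
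\end{rmk}

\section{Nerves as local objects}\label{local}

\begin{lem}\label{localobjects}
An object $X$ of $\Cat_{(\infty,2)}$ is $\Sigma^2\Lambda$-local if and only if all mapping spaces of all its hom-$\infty$-categories are homotopically discrete.
\end{lem}

\begin{proof}
Let $Y$ be an enriched $\infty$-category. By the universal property of $\Sigma V$, the space $\Map(\Sigma V,Y)$ lies over the space of pairs of objects of $Y$, with fiber $\Map(V,Y(x,y))$ over $(x,y)$, naturally in $V$. Equivalences over a base are detected on fibers. So, for a map $f$, the object $Y$ is $\Sigma f$-local if and only if every $Y(x,y)$ is $f$-local.

Using this twice, $X$ is $\Sigma^2\Lambda$-local if and only if every space $Z=X(x,y)(a,b)$ is $\Lambda$-local. The fibers of $\Map(S^k,Z)\to Z$ are the loop spaces $\Omega^k(Z,z)$. They are contractible for all $z$ and all $k>0$ exactly when $Z$ is homotopically discrete.
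\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The functor $\eta\circ[\N_*]_\infty$ is fully faithful by Lemma~\ref{enriched}, and its values are local by Lemma~\ref{localobjects}.

Conversely, every local object is equivalent to $\eta\cQ$ for a category $\cQ$ enriched over quasi-categories. As in \cite[\S6.3]{MOR}, consider the unit $\cQ\to\N_*c_*\cQ$. It is the identity on objects, and on $K=\cQ(x,y)$ it is the unit $K\to\N cK$. The latter is bijective on vertices and induces $K(a,b)\to\pi_0K(a,b)$ on mapping spaces. By Lemma~\ref{localobjects} it is fully faithful, hence an equivalence of quasi-categories. So $\cQ\simeq\N_*c_*\cQ$, and $\eta\cQ$ lies in the essential image.

The two equivalences in the statement thus identify $[\N_*]_\infty$ with the inclusion of the local objects. By uniqueness of left adjoints, they identify the adjunctions.
\end{proof}

\begin{rmk}
The theorem holds with any other equivalence in place of $\eta$. Indeed, every autoequivalence of $\Cat_{(\infty,2)}$ is equivalent to the reversal of $1$-cells, of $2$-cells, of both or of neither \cite[\S7]{BSP}. These preserve the condition in Lemma~\ref{localobjects}.
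\end{rmk}

\appendix
\section{Complements on the embedding property}\label{app}

The proofs above are complete without this appendix. We show here that, of the four embedding theorems quoted from \cite{Campbell,Moser,GHL,OR2}, it suffices to know that the nerves are right Quillen. Full faithfulness was used only for the first map in \eqref{yoneda}, and that instance comes down to inspecting the free $2$-cell $\cC=[1|1]$.

\begin{prop}
Let $N\colon\twocat\to\cM$ be one of the right Quillen functors $\NT$, $\NB$, $\NS$, $\NP$. For every $\theta\in\Theta_2$ and every $2$-category $\cD$, the map
\[\varphi_\theta\colon\Map_{[\twocat]_\infty}(\theta,\cD)\to\Map_{[\cM]_\infty}(N\theta,N\cD)\]
is an equivalence.
\end{prop}

\begin{proof}
Every object of $\Theta_2$ is built from $[0]$, $[1|0]$ and $\cC$ by the pushouts
\[[1|j]=[1|j-1]\amalg_{[1|0]}\cC,\qquad[i|j_1,\dots,j_i]=[i-1|j_1,\dots,j_{i-1}]\amalg_{[0]}[1|j_i].\]
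These are homotopy pushouts in $\twocat$, because all the objects, and the maps $[1|0]\to\cC$ and $[0]\to[1|j_i]$, arise by freely attaching cells. So the source of $\varphi$ turns them into pullbacks. The target does as well, since by Proposition~\ref{gauntcase} it is the complete Segal $\Theta_2$-space $\iota F\cD$ of \eqref{yoneda}. As $[0]$ and $[1|0]$ are retracts of $\cC$, it is enough to treat $\varphi_\cC$.

We claim that $\twocat(\cC,\cD)\to\cM(N\cC,N\cD)$ is a bijection for all $\cD$. Note that normal pseudofunctors out of $\cC$ are strict, since every composable pair of $1$-cells in $\cC$ contains an identity.
\begin{itemize}[leftmargin=*]
\item The presheaf $\NT\cC$ is representable, so maps $\NT\cC\to\NT\cD$ are normal pseudofunctors $\cC\to\cD$.
\item By Proposition~\ref{bisimplicial} and \eqref{B}, $\NB\cC$ is the presheaf represented by $([1],[1])$ with each of its two vertical sides collapsed to a point. So maps $\NB\cC\to\NB\cD$ are squares of $\bH^\simeq\cD$ with identity vertical sides, that is, $2$-cells of $\cD$.
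\item Maps between Duskin nerves that preserve thin triangles are the same as normal pseudofunctors \cite[Tag~00AX]{Kerodon}. This settles the case of $\NS$.
\item Maps $\NP\cC\to\NP\cD$ are the same as maps $\NS\cC\to\NS\cD$. Indeed, the only markings on edges of $\NP\cC$ are the distinguished ones, whose images are prescribed. In $\NP\cD$, the thin triangles and all higher simplices are marked exactly once.
\end{itemize}
The claim says that the counit of the adjunction is invertible at $\cC$. Since $N\cC$ is cofibrant by \ref{cof}, this counit is the derived counit. Hence $\varphi_\cC$ is an equivalence.
\end{proof}

With this input, Theorem~\ref{main} and Lemma~\ref{enriched} also reprove that these four right Quillen functors are embeddings.

\end{document}
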